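\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ch}[1]{^{\langle #1\rangle}}

\title{The mod $p$ cohomology of the infinite family of complex reflection groups $G(m,r,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the mod $p$ cohomology groups of the complex reflection groups $G(m,r,n)$, for all $m,r,n$ and all primes $p$, together with the cup product up to a finite filtration. The Coxeter groups of Type $B$ and $D$ are the case $m=2$. Detection by abelian subgroups, on which the calculation for those groups rests, can fail for $G(m,r,n)$, and we determine exactly when it does. We complete the description of the cohomology rings, and of the Steenrod algebra action, for the families in which detection holds in every rank.
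\end{abstract}

\section{Introduction}

Let $r$ divide $m$. The group $G(m,r,n)$ consists of the $n\times n$ monomial matrices whose nonzero entries are $m$-th roots of unity and multiply to an $(m/r)$-th root of unity. With $34$ exceptions, every irreducible finite complex reflection group is isomorphic to one of these. The Coxeter groups of Type $A$, $B$ and $D$ are $G(1,1,n)$, $G(2,1,n)$ and $G(2,2,n)$.

Our aim is to calculate the mod $p$ cohomology of the whole family. Symmetric groups were treated with Hopf rings by Giusti, Salvatore and Sinha \cite{GSS} and by Guerra \cite{Gp}. Guerra \cite{G} then presented the mod $2$ cohomology in Types $B$ and $D$, relying on Swenson's theorem \cite{Sw} that elementary abelian subgroups detect it. Guerra, Salvatore and Sinha \cite{GuSS} extended the Type $B$ result to all wreath products and all primes, which covers $G(m,r,n)$ when $p\nmid r$. Subgroups of index two in Types $A$ and $B$ are the subject of Giusti--Sinha \cite{GS} and Guerra--Jana \cite{GJ}. When $p\mid r$, we know of no earlier calculation in all ranks and degrees beyond the cases that reduce to Type $D$.

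There are three main results.
\begin{enumerate}
\item For all $m,r,n,p$, Theorem \ref{thm:series} gives the Poincar\'e series of $H^*(G(m,r,n);\F_p)$, and Theorem \ref{thm:graded} gives the associated graded ring of a finite multiplicative filtration.
\item By Theorem \ref{thm:detection}, abelian subgroups detect $H^*(G(m,r,n);\F_p)$ except in precisely these cases:
\begin{itemize}
\item $p$ is odd, $p^2\mid r$, $p^2\mid n$ and $n>p^2$;
\item $p=2$, $4\mid r$, $m/r$ is odd, $n$ is even and $n>2$.
\end{itemize}
For example, detection fails for $G(4,4,4)$ at $2$ and for $G(9,9,18)$ at $3$.
\item Theorems \ref{thm:odd} and \ref{thm:two} determine the ring itself when $p$ is odd and divides $r$ exactly once, and when $p=2$ and both $r$ and $m/r$ are even. Together with \cite{G,GuSS}, this covers every $(m,r,p)$ for which detection holds for all $n$.
\end{enumerate}
For the remaining $(m,r,p)$ we do not solve the multiplicative extension problems left by Theorem \ref{thm:graded}.

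We use three tools. First, we regard the chains of the groups $G(m,r,n)$ as a free $E_\infty$-algebra over $\F_p[t]/(t^r)$. The action of the scalar matrices and Kudo's transgression split it into Koszul complexes, after one truncation if $r=m$. Second, we track which of these complexes come from abelian subgroups. Third, we build classes from Evens norms with twisted coefficients and compute their restrictions. The idea of giving classes a ``charge'' is taken from \cite{GS,G}, and divided powers from \cite{GuSS}.

Sections 2 and 3 set up the algebraic structures and review wreath products. Section 4 contains the chain level calculation. Section 5 describes the cohomology, with the proofs of the two ring theorems postponed. Section 6 studies abelian subgroups, Section 7 completes the proofs, and Section 8 treats Steenrod operations.

\section{Almost-Hopf ring structures for the cohomology of $G(m,r,n)$}

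Coefficients are in $\F=\F_p$ unless specified, $E[\ ]$ denotes an exterior algebra, and $P(\ )$ a Poincar\'e series in $z$. Replacing $m$ and $r$ by their $p$-parts replaces $G(m,r,n)$ by a retract, with kernel of order prime to $p$. This affects neither cohomology nor detection. \emph{From now on, $m>1$ and $r$ are powers of $p$.}

Put $W_n=G(m,1,n)=\mu_m\wr\Sigma_n$ and $G_n=G(m,r,n)$. Let $\chi\colon W_n\to\mu_m$ be the product of the nonzero entries. Fix a generator $T$ of $\mu_m$ and put $t=T-1$. For $j\le m$, the group $W_n$ acts on $\Lambda_j=\F[t]/(t^j)$ through $\chi$. For $n\ge1$, Shapiro's lemma gives
\[
H_*(G_n)=H_*(W_n;\Lambda_r),\qquad H^*(G_n)=H^*(W_n;\Lambda_r).
\]
The ring $R=H^*(\mu_m)$ has basis $c^i,uc^i$, with $c$ the first Chern class and $|u|=1$. Put $U=\chi^*u$ and $C=\chi^*c$. If $r<m$, define $\nu\in H^1(G_n)$ by $\nu(g)=a$ when $\chi(g)=T^{ra}$.

The module $\Lambda_r$ has two products. If $T^a$ is viewed as the indicator function of $a\in\Z/r$, the pointwise product induces the cup product of $G_n$. The ring multiplication of $\Lambda_r$ induces
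\[
\boxtimes\colon H^*(W_i;\Lambda_r)\otimes H^*(W_j;\Lambda_r)\to H^*(W_i\times W_j;\Lambda_r),
\]
which is the transfer from $G_i\times G_j$ to $G_{i+j}\cap(W_i\times W_j)$. Transferring further to $W_{i+j}$ gives the transfer product $\odot$. With the coproduct given by restriction, these are the almost-Hopf ring operations of \cite{GS,G}. On $W_n$ we have $U=u\odot1$ and $C=c\odot1$.

Let $\alpha\in H^*(W_w;\Lambda_r)$, of even degree if $p$ is odd. Its $a$-th external power (Evens norm), followed by the multiplication $\Lambda_r^{\otimes a}\to\Lambda_r$, lies in $H^*(W_w\wr\Sigma_a;\Lambda_r)$. The transfer of this class to $W_{aw}$ is the \emph{divided power} $\alpha^{[a]}$.

Let $V_\ell\le\Sigma_{p^\ell}$ be the regular elementary abelian subgroup, and $A_{(p^\ell)}=\mu_m\times V_\ell\le W_{p^\ell}$, where $\mu_m$ consists of the scalars. For a partition $\pi=(n_1,\dots,n_l)$ of $n$ into powers of $p$, put $A_\pi=\prod A_{(n_i)}=\mu_m^l\times V_\pi$. We call $\pi$ \emph{wide} if no part is $1$. The ring $H^*(A_\pi;\Lambda_r)$ is a product of cohomology rings of abelian groups $G_n\cap gA_\pi g^{-1}$, and we write $\alpha|_\pi$ for the restriction of $\alpha$ to it.

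\begin{lemma}\label{lem:mackey}
Let $\alpha$ be the transfer of a class on $\prod W_{w_i}$, or on $W_w\wr\Sigma_a$. Then $\alpha|_\pi$ is the sum of the restrictions of the conjugates of that class, indexed by the $V_\pi$-invariant ordered, or unordered, decompositions of $\{1,\dots,n\}$ into subsets of the given sizes. Each subset is a union of orbits or, in the unordered case, a coset of a subgroup inside one orbit.
\end{lemma}
\begin{proof}
The other terms of the double coset formula are transfers from groups $\mu_m^l\times V'$, with $V'$ a proper direct factor of $V_\pi$. They vanish, since $V_\pi$ acts trivially on $\Lambda_r$. If a subset meets two orbits, every factor of $V_\pi$ fixes one of its points and hence preserves it.
\end{proof}

\section{Review of the homology of wreath products}

Let $H=\bigoplus_nH_*(W_n)$, and call $n$ the \emph{width}. Let $x_i,y_i\in H_*(\mu_m)$ be dual to $c^i,uc^i$. We use the following facts.

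\begin{itemize}
\item[(W1)] $H$ is free graded commutative (polynomial if $p=2$) on the Dyer--Lashof classes $Q^Ix$, with $x\in\{x_i,y_i\}$ and $I$ admissible. Here either $I$ is empty, or $Q^I=\beta^\epsilon Q^sQ^J$ with $2s>|Q^Jx|$; for $p=2$ the condition is $Q^I=Q^sQ^J$ with $s>|Q^Jx|$ \cite[I.4]{CLM}.
\item[(W2)] For a group $\Gamma$, the homology of $\Gamma\wr\Sigma_p$ is spanned by the image of $H_*(\Gamma^p)$ and the classes $e_k\otimes x^{\otimes p}$. The latter come from the diagonal subgroup $\Gamma\times V_1$ \cite[Chapter VII]{SE}. So generators of width $p^\ell$ come from $A_{(p^\ell)}$, and the $Q^Ix_i$ come from $\mu_p\times V_\ell$. In particular the $A_\pi$ detect $H^*(W_n)$, as in \cite{Q}.
\item[(W3)] The coproduct on $H$ dual to $\odot$ is multiplicative, and the generators are primitive for it. The dual of $H$ is a Hopf algebra with divided powers \cite{GuSS}.
\end{itemize}
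A cohomology class is \emph{primitive} if it vanishes on all $W_i\times W_{n-i}$ with $0<i<n$, that is, on the decomposables of $H$.

The central element $T\cdot\mathrm{Id}$ gives a homomorphism $\Z\times W_n\to W_n$. Crossing with the $1$-cell of $B\Z$ defines an operator $\sigma$ on chains with coefficients in $\Lambda_j$. It is natural for subgroups containing the scalars, and
\begin{equation}\label{eq:sigma}
d\sigma+\sigma d=T^n-1 .
\end{equation}
On $H$ we have $\sigma x_i=y_i$ and $\sigma Q^I=\pm Q^I\sigma$. The last identity is B\"okstedt's \cite[Section 5]{AR}, applied to $\Sigma^\infty_+\coprod BW_n$, whose topological Hochschild homology is $\Sigma^\infty_+\coprod B((\Z\times\mu_m)\wr\Sigma_n)$.

Let $\VV$ be the set of generators $Q^Ix_i$, and $w(v)$ the width of $v\in\VV$. If $p=2$, put $\xi v=Q^{|v|+1}v$. If $p$ is odd and $|v|=2s-1$, put $\xi v=Q^sv$ and $\zeta v=\beta Q^sv$. These are exactly the elements $Q^Ix_i$ of $\VV$ for which $Q^Iy_i$ is not a generator. Hence $H$ is free on $\VV$ and the $\sigma v$ with $v\notin\im\xi\cup\im\zeta$, and
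\begin{equation}\label{eq:xi}
\sigma\xi v=\pm(\sigma v)^p .
\end{equation}

Let $\mathfrak n\subseteq H$ be the ideal generated by the $x_i,y_i$, and $H'$ the subalgebra generated by the other generators. Their annihilators $I_n$ and $N_n$ satisfy $H^*(W_n)=I_n\oplus N_n$. The ideal $I_n$ is the kernel of restriction to $W_1\times W_{n-1}$, and the wide $A_\pi$ detect it. Put $G_n'=G_n\cap(W_1\times W_{n-1})$. The isomorphism $(\chi,\mathrm{pr})\colon W_1\times W_{n-1}\to\mu_m\times W_{n-1}$ carries $G_n'$ to $\mu_{m/r}\times W_{n-1}$.

\begin{lemma}\label{lem:narrow}
Let $p$ be odd and $r>1$. Then $N_n$ is a free $R$-module via $\chi^*$. Put $\overline N_n=N_n/(U,C)$ if $r=m$, and $\overline N_n=N_n/(U)\otimes E[\nu]$ if $r<m$. The composite $\overline N_n\to H^*(G_n)\to H^*(G_n')$ is injective.
\end{lemma}
\begin{proof}
The cap products with $U$ and $C$ are derivations of $H$. They kill $H'$ by (W2). So $N_n=\bigoplus_{a\ge1}\Gamma^a\otimes I_{n-a}$, with $R$ acting on $\Gamma^a=(R^{\otimes a})^{\Sigma_a}$ and $I_0=\F$. Multiplication by $U$ is exact on $R^{\otimes a}$. It is exact on $\Gamma^a$, where it is dual to the Koszul differential $y_i\mapsto x_i$. As $C$ is an invariant non-zero-divisor, $\Gamma^a/C\to R^{\otimes a}/C$ is injective and $U$ is exact on both sides. Thus $\Gamma^a$ is free. An injection of modules on which $U$ is exact remains injective modulo $U$. Finally, $N_n\to\bigoplus_{a\ge1} R^{\otimes a}\otimes I_{n-a}$ factors $R$-linearly through $H^*(W_1\times W_{n-1})$.
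\end{proof}

\section{Chain level formulas}

For a complex $M$ of free modules over $\F[t]$ or $\Lambda_j$, let $\PP_nM=(M^{\otimes n})_{h\Sigma_n}$, with tensor products over that ring. Then $\bigoplus_n\PP_nM$ is the free $E_\infty$-algebra on $M$. The algebra $\CC(j)=\bigoplus_nC_*(W_n;\Lambda_j)$ is modeled by $\bigoplus_n\PP_nM$, where $M$ has basis $x_i,y_i$ and
\begin{equation}\label{eq:M}
dy_i=tx_i,\qquad dx_{i+1}=t^{m-1}y_i .
\end{equation}
Let $L_e$ denote a complex over $\F[t]$ with basis $x,y$ and $dy=t^ex$, in any degree. A chain map from $L_e$ is a \emph{pair of length $e$}.

\subsection{Decomposition into Koszul complexes}

The second part of the next lemma is a form of Kudo's transgression theorem \cite[Section 3]{May}.

\begin{lemma}\label{lem:kudo}
Let $p$ be odd.
\begin{enumerate}
\item The homology of $\PP_pL_e$ is generated by that of $\PP_p(\F[t]x)$.
\item If $|x|$ is odd, there are chains with $d\tilde a=t^{(p-1)e}\tilde b$, where $\tilde a$ represents $y^{p-1}x$ modulo $t$, and $\tilde b\in\PP_p(\F x)$ represents a nonzero multiple of $\zeta x$.
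\end{enumerate}
\end{lemma}
\begin{proof}
Set $t=1$ and filter the resulting acyclic complex by the number of factors $y$. Then $\PP_pL_e$ is its Rees complex with parameter $t^e$. Columns $0$ and $p$ of the $E^1$ page are shifts of $H_*(\Sigma_p)$ and $H_*(\Sigma_p;\sgn)$, in some order. The latter starts with one class in degree $p-2$. The intermediate columns contain a single class: $yx^{p-1}$ if $|x|$ is even, and $y^{p-1}x$ if $|x|$ is odd. This class is not hit from column $p$, for degree reasons in the first case and because $d^1y^p=py^{p-1}x=0$ in the second. So all differentials end in column $0$, which proves 1. For odd $|x|$, the class $y^{p-1}x$ must hit the generator $\zeta x$ of $H_{p-2}(\Sigma_p;\sgn)$, up to a scalar. This proves 2.
\end{proof}

\begin{definition}
A \emph{block} with \emph{label} $v\in\VV\setminus\im\zeta$ is one of the following ordered couples (top, bottom) of elements of $H$:
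\[
\begin{array}{llll}
 &\text{(top, bottom)}&\text{range}&\text{length}\\[2pt]
\text{(a)}&(v^{a-1}\sigma v,\ v^a)&a\ge1&w(v)\\
\text{(b)}&((\sigma v)^a(\zeta v)^b,\ (\sigma v)^{a-1}v(\zeta v)^b)&1\le a<p,\ b\ge0&w(v)\\
\text{(c)}&((\sigma v)^{p-1}v(\zeta v)^{b-1},\ (\zeta v)^b)&b\ge1&(p-1)w(v)
\end{array}
\]
Type (a) is used if $p=2$ or $|v|$ is even, and types (b) and (c) otherwise. A block is \emph{special} if its label is some $x_i$, or if $p=2$ and its label is some $\xi^kx_i$.

A \emph{diagram} $X$ is a nonempty finite set of blocks with distinct labels. Its width and its degree $d(X)$ are those of the product of its bottoms. We write $s(X)$ for the number of blocks, $s'(X)$ for the number of special blocks, and $e(X)$ for the least length of a block.
\end{definition}

Let $H_X\subseteq H$ be spanned by the $2^{s(X)}$ products formed by choosing the top or the bottom of each block. By \eqref{eq:xi}, as $X$ varies these products are, up to sign, the monomial basis of $H$ in positive width. Let $K_X$ be the tensor product of the complexes $L_e$, one for each block, with its length and degrees. A change of basis shows that
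\begin{equation}\label{eq:koszul}
K_X\cong L_{e(X)}\otimes E[s(X)-1\text{ cycles of degree }1].
\end{equation}

\begin{proposition}\label{prop:split}
If $j<m$, or if $j=m$ and $e(X)>1$, there is a chain map $f_X\colon K_X\otimes\Lambda_j\to\CC(j)$ that identifies $K_X/t$ with $H_X$. If $X$ has no block of type (c), it factors through the chains of some $A_\pi$. For $j<m$, the sum of the $f_X$ is a homotopy equivalence in positive width.
\end{proposition}
\begin{proof}
Each $v\in\VV$ lifts to a cycle $\tilde v\in C_*(A_{(w(v))};\Lambda_j)$, provided $j<m$ or $w(v)>1$. For $w(v)=1$ this is \eqref{eq:M}. Otherwise use (W2), noting that $\chi$ is trivial on $\mu_p\times V_\ell$. By \eqref{eq:sigma}, $(\sigma\tilde v,\tilde v)$ is a pair of length $w=w(v)$.

Multiplying it by $\tilde v^{a-1}$ realizes a block of type (a). For type (b), use the pair $(y^{\otimes a},d(y^{\otimes a})/t^w)$ in $L_w^{\otimes a}$. For type (c), apply Lemma \ref{lem:kudo} to the induced map $\PP_pL_w\to\CC(j)$. In both cases, multiply by a power of the lift of $\zeta v$. This realizes every block up to nonzero scalars, and $f_X$ is the product of these pairs. For $j<m$ the sum of the $f_X$ is a quasi-isomorphism modulo the nilpotent element $t$, between bounded below free complexes, hence a homotopy equivalence.
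\end{proof}

Let $\kappa_X$ be the operator on $H_X=K_X/t$ induced by $d/t^{e(X)}$. Up to nonzero coefficients, it is the sum, over the blocks of least length, of the operations replacing the top by the bottom.

\subsection{The last truncation}

For $0\le j<m$, let $Z_j$ be the image of $H_*(\CC(j+1))\to H$, and $B_j$ the kernel of $t^j\colon H\to H_*(\CC(j+1))$, both in positive width. Thus $Z_{r-1}$ is the image of the homology of the groups $G_n$. Let $D$ be the derivation of $H$ that sends $x_{i+1}$ to $y_i$ and kills all other generators.

\begin{proposition}\label{prop:ZB}
\begin{enumerate}
\item If $j\le m-2$, then $B_j=\bigoplus_{e(X)\le j}\im\kappa_X$ and $Z_j=B_j\oplus\bigoplus_{e(X)>j}H_X$.
\item $B_{m-1}=\mathfrak n+\bigoplus_{e(X)<m}\im\kappa_X$.
\item If $m>2$, then $Z_{m-1}=\{a\in Z_{m-2}:Da\in B_{m-2}\}$. If $m=2$, then $Z_1$ is the kernel of the cap product with $U$.
\end{enumerate}
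\end{proposition}
\begin{proof}
Part 1 follows from Proposition \ref{prop:split} and \eqref{eq:koszul}.

By \eqref{eq:M}, the differential of $\CC(m)$ is $d'+t^{m-1}D$. Here $d'$ is the differential obtained with $pm$ in place of $m$, and $D$ is the derivation induced by $x_{i+1}\mapsto y_i$. On $H$, this operator is the transfer to $W_1\times W_{n-1}$, followed by $D\otimes1$ and multiplication. By (W3) it is the derivation defined above, and its image lies in $\mathfrak n$. Proposition \ref{prop:split} applies to $d'$, with the same $H_X$, since $M/t$ does not depend on $m$.

Now $t^{m-1}a=d\tilde b$ if and only if $t^{m-1}(a-Db)=d'\tilde b$, where $b$ is the reduction of $\tilde b$. This proves 2 modulo $\mathfrak n$. The map $t^{m-1}$ is the homology transfer to $\ker\chi$. It vanishes for $W_1\times W_{n-1}$, where $\ker\chi$ is a direct factor of index $m$. By naturality $\mathfrak n\subseteq B_{m-1}$.

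If $m>2$, no block has length $m-1$, so each $a\in Z_{m-2}$ lifts to a $d'$-cycle $\tilde a$. For any other lift, $d(\tilde a+t\tilde b)=t^{m-1}Da+td'\tilde b$. This can be made zero exactly when $Da\in B_{m-2}$. For $m=2$, use the Gysin sequence.
\end{proof}

\section{The cohomology groups and rings}

\subsection{The general case}

Put $\epsilon(X)=1+z$ if $e(X)\ge m$. If $e(X)<m$, put $\epsilon(X)=0$ when some special block has length $e(X)$, and $\epsilon(X)=z$ otherwise.

\begin{theorem}\label{thm:series}
Summing over the diagrams $X$ of width $n$, and omitting the argument $X$, the Poincar\'e series of $H^*(G(m,r,n))$ is
\begin{align*}
&\sum_X\min(e,r)\,z^d(1+z)^s&&\text{if }r<m,\\
&\sum_Xz^d\Big[\big(\min(e,m-1)-z\big)(1+z)^s+\epsilon\,(1+z)^{s-s'}\Big]&&\text{if }r=m.
\end{align*}
For odd $p$, the bracket equals $(1-z)(1+z)^s$ if $e=1$, and $\min(e,m)(1+z)^s$ if $e>1$.
\end{theorem}
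\begin{proof}
By Proposition \ref{prop:split} and \eqref{eq:koszul}, the series of $H_*(W_n;\Lambda_j)$ is $\sum\min(e,j)z^d(1+z)^s$ for every $j<m$. The sequence $0\to\F\to\Lambda_m\to\Lambda_{m-1}\to0$ gives, in width $n$,
\[
P(H_*\CC(m))=P(H_*\CC(m-1))-zP(H)+(1+z)P(H/B_{m-1}).
\]
Since $\mathfrak n$ is a monomial ideal, $B_{m-1}$ is the sum of its intersections with the $H_X$. We claim that the image of $H_X$ in $H/B_{m-1}$ has series $\epsilon z^d(1+z)^{s-s'-1}$.

If $e=1$, then $H_X\subseteq\mathfrak n$. Otherwise, view $H_X$ as an exterior algebra with one generator for each top. By \eqref{eq:xi}, $H_X\cap\mathfrak n$ is the ideal generated by the special generators. This settles the case $e\ge m$. If $e<m$, we divide further by the image of the contraction $\kappa_X$. Nothing remains if $\kappa_X$ is nonzero on a special generator. If it kills all of them, we are left with the cokernel of a nonzero contraction on $s-s'$ generators.
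\end{proof}

For $p=n=2$ these formulas give the familiar series $1/(1-z)^2$ of the dihedral groups $G(m,m,2)$, and $(1+z)(1+z+z^2)/((1-z)(1-z^4))$ for $G(4,2,2)$.

\begin{theorem}\label{thm:graded}
$H^*(G(m,r,n))$ has a multiplicative filtration with
\[
\gr H^*(G(m,r,n))\cong\bigoplus_{j=0}^{r-1}\tau_j\cdot B_j^\perp/Z_{r-1-j}^\perp,\qquad
\tau_i\alpha\cdot\tau_j\alpha'=\binom{i+j}{i}\tau_{i+j}\,\alpha\alpha'.
\]
Annihilators and the product $\alpha\alpha'$ are taken in $H^*(W_n)$, and $Z_j,B_j$ are given by Proposition \ref{prop:ZB}.
\end{theorem}
\begin{proof}
The submodule $F_j=t^{r-1-j}\Lambda_r\cong\Lambda_{j+1}$ is spanned by the functions $\tau_i(a)=\binom ai$ with $i\le j$. These satisfy $\tau_i\tau_j\equiv\binom{i+j}i\tau_{i+j}$ modulo $F_{i+j-1}$. Filter $H^*(W_n;\Lambda_r)$ by the images of the $H^*(W_n;F_j)$. The $j$-th quotient consists of the classes in $H^*(W_n;F_j/F_{j-1})$ that lift to $F_j$, modulo those that die in $\Lambda_r/F_{j-1}\cong\Lambda_{r-j}$. By duality these spaces are $B_j^\perp$ and $Z_{r-1-j}^\perp$.
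\end{proof}

\subsection{Generators and relations for odd $p$}

\begin{theorem}\label{thm:odd}
Let $p$ be odd and $r=p$. There are injective linear maps $I_n\to H^*(G_n)$, $\alpha\mapsto\alpha\ch a=T^a\alpha\ch0$, for $a\in\Z/p$, such that
\[
H^*(G_n)=\overline N_n\oplus\bigoplus_{a\in\Z/p}I_n\ch a .
\]
If $m\ne3$, then $H^*(G_n)$ is presented, as a graded commutative $H^*(W_n)$-algebra, by the generators $\alpha\ch a$, together with $\nu$ if $m>p$, and these relations:
\begin{enumerate}
\item $U=0$, and $C=0$ if $m=p$;
\item $\alpha\mapsto\alpha\ch a$ is $H^*(W_n)$-linear, and $\sum_a\alpha\ch a=\alpha$;
\item $\alpha_1\ch a\alpha_2\ch b=\delta_{ab}(\alpha_1\alpha_2)\ch a$;
\item $\nu\alpha\ch a=(\vartheta\alpha)\ch a$, where $\vartheta\alpha$ is the unique element of $I_n$ that restricts to $(\sum_{n_i=p}u_i)\,\alpha|_\pi$ for each wide $\pi$.
\end{enumerate}
Moreover, $\alpha_1\ch a\odot\alpha_2\ch b=(\alpha_1\odot\alpha_2)\ch{a+b}$.

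If $m=3$, the $\alpha\ch0$ are sums of transfer products of divided powers of the classes of Proposition \ref{prop:charged}. That proposition and Lemma \ref{lem:mackey} then give $H^*(G_n)$ as a subring of $\prod_\pi H^*(A_\pi;\Lambda_3)$.
\end{theorem}

Here and below, $u_i$ and $c_i$ are the classes of the $i$-th factor $\mu_m$ of $A_\pi$.

\subsection{Generators and additive bases for $p=2$}

Let $p=2$ and $1<r<m$, and let $e\le r$ be a power of $2$. From $\nu\in H^1(G(m,e,1))$ we form
\[
\varepsilon_\ell=\nu^{[2^\ell]}\in H^{2^\ell}(G(m,e,2^\ell)).
\]
If $e\le2^\ell$, this group contains the scalars. So its cohomology carries a derivation $\partial$ of degree $-1$, dual to $\sigma$.

Let $\gamma_{i,2^{\ell-i}}\in H^{2^\ell-2^{\ell-i}}(\Sigma_{2^\ell})$, $1\le i\le\ell$, be the classes of \cite{GSS}. Such a class restricts on $V_\pi$ to the product of the Dickson invariants of degrees $n_k-n_k/2^i$, or to zero if some $n_k<2^i$. In lower indices, the elements of $\VV$ of width $2^\ell$ are the $Q_{j_1}\cdots Q_{j_\ell}x_i$ with $0<j_1\le\dots\le j_\ell$. To such a $v$ we attach
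\[
b_v=(c^{[2^\ell]})^i\,\gamma_{\ell,1}^{\,j_1-1}\,\gamma_{\ell-1,2}^{\,j_2-j_1}\cdots\gamma_{1,2^{\ell-1}}^{\,j_\ell-j_{\ell-1}},\qquad
g_v=b_v\,\partial\varepsilon_\ell,\qquad h_v=b_v\,\varepsilon_\ell .
\]
Then $|g_v|=|v|$ and $|h_v|=|v|+1$. Let $X$ be a diagram of width $n$ with bottoms $v^{a_v}$, and $S$ a set of labels of $X$. Taking $e=\min(e(X),r)$, define the Hopf monomial
\[
X_S=\bigodot_{v\notin S}g_v^{[a_v]}\odot\bigodot_{v\in S}\big(g_v^{[a_v-1]}\odot h_v\big)\in H^*(G(m,e,n)).
\]
Choose in each $X$ a label $v_X$ of least width.

\begin{theorem}\label{thm:two}
Let $p=2$ and $1<r<m$. The following classes form a basis of $H^*(G_n)$:
\begin{itemize}
\item $T^aX_S$, for $e(X)\ge r$ and $0\le a<r$;
\item $(T^aX_S)|_{G_n}$ and $\nu\cdot(T^aX_S)|_{G_n}$, for $e(X)<r$, $0\le a<e(X)$ and $v_X\notin S$.
\end{itemize}
The ring $H^*(G_n)$ is isomorphic to the span of their restrictions in $\prod_\pi H^*(A_\pi;\Lambda_r)$, which are given by Lemma \ref{lem:mackey} and Proposition \ref{prop:restwo}.
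\end{theorem}

\section{Restriction to abelian subgroups}

\subsection{The detection theorem}

\begin{theorem}\label{thm:detection}
Consider the conditions:
\begin{itemize}
\item[(i)] $p$ is odd, $r\ge p^2$, $p^2\mid n$ and $n>p^2$;
\item[(ii)] $p=2$, $m=r\ge4$, $2\mid n$ and $n>2$.
\end{itemize}
If neither holds, $H^*(G_n)\to\prod_\pi H^*(A_\pi;\Lambda_r)$ is injective. If one holds, some nonzero class in $H^*(G_n)$ vanishes on every abelian subgroup.
\end{theorem}

Let $\mathcal E\subseteq H_*(W_n;\Lambda_r)$ be spanned by the images of the $H_*(A_\pi;\Lambda_r)$.

\begin{lemma}\label{lem:abelian}
Suppose that (i) does not hold. In Proposition \ref{prop:split} with $j=r$, the maps $f_X$ of width $n$ can be chosen to send homology into $\mathcal E$.
\end{lemma}
\begin{proof}
We may assume that $X$ has a block of type (c), so $p$ is odd. Put $e=\min(e(X),r)$.

Suppose first that $e$ is a power of $p$. Then all labels have width at least $e$. Consider the tensor algebra over $\F[t]$ on symbols $v,\sigma v$ with $w(v)\ge e$, where $d\sigma v=t^{w(v)}v$. It maps to $\CC(r)$ through the chains of the $A_\pi$. Represent the basis monomials of $H_X$ by the corresponding words. If $e=r$, these words map to cycles and we are done. Otherwise choose a block of length $e$, necessarily of type (a) or (b). For each word $\omega$ containing its top, take the pair $(\omega,d\omega/t^e)$. The reduction of $d\omega/t^e$ lies in $H_X$, because the terms arising from blocks of type (c) contain $v^2=0$. Exactly one of its monomials contains the bottom of the chosen block. So the reductions of these pairs form a basis of $H_X$, as required.

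Otherwise $e=(p-1)w<r$, with $w\ge p$ a power of $p$. Then $r\ge p^2$, and every block has width divisible by $pw$. As (i) fails, $n=p^2$ and $X$ is a single block of type (c), with $w=p$. Let $(\tilde a,\tilde b)$ be its pair. The homology of $K_X\otimes\Lambda_r$ is generated by $\tilde b$ and $t^{r-e}\tilde a$.

Put $\Gamma_0=\mu_p\times V_1$, and map $\Gamma=\Z\times\Gamma_0$ to $A_{(p)}$ by sending $1\in\Z$ to the scalar $T$. With coefficients in $\F[T^{\pm1}]$, the chains of $\Gamma$ are a sum of complexes $L_p$, indexed by a basis of $H_*(\Gamma_0)$. The pair $(\tilde a,\tilde b)$ is already defined on $\Gamma\wr\Sigma_p$ with these coefficients. By (W2) we can take $\tilde b$ on $\Gamma_0\times V_1$, so $\tilde b$ and $\sigma\tilde b$ map to chains of $A_{(p^2)}$. By \eqref{eq:sigma}, $\omega=\sigma\tilde b-t^p\tilde a$ is a cycle. The chains of $\Gamma\wr\Sigma_p$ are a sum of complexes $\PP_pL_p$ and of homotopy orbits under groups of order prime to $p$. By Lemma \ref{lem:kudo}, their homology is generated by that of $\Gamma^p$ and of $\Gamma_0\wr\Sigma_p$. Both map into $\mathcal E$, the second by (W2). Hence $t^{r-e}\tilde a=t^{r-p^2}(\sigma\tilde b-\omega)$ lies in $\mathcal E$.
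\end{proof}

\begin{proof}[Proof of injectivity in Theorem \ref{thm:detection}]
If $r<m$, Lemma \ref{lem:abelian} gives $\mathcal E=H_*(G_n)$.

Let $r=m$, with $p$ odd. Let $\mathcal N$ be the cone of the sum of the $f_X$ with $e(X)>1$, in width $n$. These $H_X$ span $H'$, so $\Ext_{\Lambda_m}(\mathcal N,\F)=N_n$. This is free over $\Ext_{\Lambda_m}(\F,\F)=R$ by Lemma \ref{lem:narrow}. A basis gives a map in the derived category from $\mathcal N$ to a sum of shifts of $\F$. It is an isomorphism on $\Ext(-,\F)$, hence an equivalence. So $N_n$ surjects onto the cohomology of $\mathcal N$. Now let $\alpha\in H^*(G_n)$ annihilate $\mathcal E$. By Lemma \ref{lem:abelian}, $\alpha$ comes from $\mathcal N$, hence from $\overline N_n$. It vanishes on $G_n'\cong W_{n-1}$ by (W2), and is zero by Lemma \ref{lem:narrow}.

Let $r=m$ and $p=2$. For $m=2$ the claim is Swenson's theorem \cite{Sw}, \cite[Section 6]{G}. For odd $n$, we have $W_n=\mu_m\times G_n$ and (W2) applies. For $n=2$, the group is dihedral and its Klein four-subgroups detect its cohomology.
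\end{proof}

\subsection{Classes that abelian subgroups do not detect}

\begin{proof}[End of the proof of Theorem \ref{thm:detection}]
Put $w=p^2$ in case (i) and $w=2$ in case (ii), so that $n=(j+1)w$ with $j\ge1$. For $i\ge0$ define $a_i,b_i\in H_*(W_w)$ by
\begin{align*}
\text{(i)}\quad&a_i=(\sigma v_i)^{p-1}v_i,&&b_i=\zeta v_i,\quad\text{where }v_i=\beta Q^{i+1}x_i;\\
\text{(ii)}\quad&a_i=\textstyle\sum_{k+l=2i+1}x_ky_l,&&b_i=\xi x_i .
\end{align*}
Choose a primitive $\rho_0\in H^*(\Sigma_w)$ that is nonzero on $b_0$, and put $\rho_i=\rho_0\cdot(c^i)^{[w]}$. The $b_i$ arise from the $x_i$ by the same lower-indexed operation, so $\langle\rho_i,b_k\rangle\ne0$ exactly when $i=k$. In case (i), let $\alpha_0$ be dual to $a_0$ in the monomial basis. In case (ii), let $\alpha_0=c\odot u$. We claim that the restriction to $G_n$ of
\[
\alpha=\alpha_0\odot\rho_1\odot\dots\odot\rho_j\in H^*(W_n)
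\]
has the required properties.

\emph{It is nonzero.} For a suitable unit $\lambda$, the class $h=(a_0b_1+\lambda b_0a_1)b_2\cdots b_j$ comes from $H_*(G_n)$. Indeed, the $b_i$ lift to cycles. In case (i), the first factor lifts to the image of $d(\tilde a_0\otimes\tilde a_1)/t^{p(p-1)}$, up to a scalar. In case (ii), the first factor lies in $B_1\subseteq Z_{m-2}$, and $Da_i=y_i^2=\sigma b_i$. Thus
\[
D(a_0b_1+b_0a_1)=\kappa_X(\sigma b_0\,\sigma b_1)\in B_2\subseteq B_{m-2},
\]
where $X$ has bottoms $b_0,b_1$, and Proposition \ref{prop:ZB} applies. By (W3), the adjoint of the transfer product with $\rho_i$ is a derivation of $H$. It kills the $a_k$, which are polynomials in generators of smaller width. Hence $\langle\alpha,h\rangle$ is a unit times $\langle\alpha_0,a_0\rangle=1$.

\emph{It vanishes on abelian subgroups.} By the double coset formula, it suffices to show that $\alpha_0\times\rho_1\times\dots\times\rho_j$ vanishes on every abelian $p$-subgroup $A\le G_n\cap W_w^{j+1}$. Let $A_0,\dots,A_j$ be the projections of $A$.

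In case (ii), $\alpha_0|_{A_0}$ lies in the ideal $(U,C)$. If $A_0$ is diagonal, it equals $u_1c_2+u_2c_1=Uc_1+u_1C$. If not, the diagonal elements of $A_0$ are scalars, and $\alpha_0|_{A_0}$ is the transfer of $uc$ from that subgroup. As characters extend, $c$ extends to a class $\tilde c$ on $A_0$, and this transfer is $U\tilde c$. Now $\chi$ is trivial on $G_n$, so on $A$ the classes $U,C$ of the factor $A_0$ are the sums of those of the other factors. But $U\rho_i=C\rho_i=0$ in $H^*(W_2)$, because $U$ and $C$ are transfers from $W_1\times W_1$. This proves the claim.

In case (i), we show that $\rho_0|_{A_i}\ne0$ forces $A_i\le G(m,p^2,p^2)$. Enlarge $A_i$ to contain the scalars. Its image in $\Sigma_{p^2}$ is transitive, hence regular, and the kernel is $\mu_m$. The image is not cyclic, since $\rho_0$ has even degree $2p^2-2p-2$ and vanishes on the subgroup of order $p$. So it is $V_2$, up to conjugacy. By M\`ui's theorem \cite{Mui}, the $GL_2(\F)$-invariants of this degree in $H^*(V_2)=E[\lambda_1,\lambda_2]\otimes\F[\eta_1,\eta_2]$, $\eta_k=\beta\lambda_k$, are spanned by
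\[
\lambda_1\lambda_2(\eta_1\eta_2^p-\eta_1^p\eta_2)^{p-2}.
\]
This class is divisible by the Bockstein of every nonzero character of $V_2$. If $A_i\to V_2$ did not split, then $A_i\cong\Z/pm\times\Z/p$ and one such Bockstein would vanish on $A_i$. So $A_i$ is conjugate to $A_{(p^2)}\le G(m,p^2,p^2)$.

If this holds for all $i\ge1$, then $A_0\le G(m,p^2,p^2)$ too, because $p^2\mid r$. But $a_0$ is the top of a block of length $p(p-1)\le p^2-2$. By Proposition \ref{prop:ZB}, $\alpha_0$ annihilates $Z_{p^2-2}\supseteq Z_{p^2-1}$, so it vanishes on $G(m,p^2,p^2)$.
\end{proof}

\subsection{Restriction of the generators for $p=2$}

Let $p=2$, $m\ge4$, and let $e<m$ be a power of $2$. Order $\pi$ so that $n_1$ is a least part, and put $\widehat A_\pi=A_\pi\cap G(m,e,n)$. Then $H^*(A_\pi;\Lambda_e)$ is the product of the rings $T^aH^*(\widehat A_\pi)$, with $a$ taken modulo $\min(e,n_1)$. Put $S_\pi=\F[c_1,\dots,c_l]\otimes H^*(V_\pi)$ and $\bar u=\sum_{n_i=n_1}u_i$. Using $\sum(n_i/n_1)z_i$ as first coordinate on $\mu_m^l\cong(\Z/m)^l$, we find
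\[
H^*(\widehat A_\pi)=
\begin{cases}
S_\pi\otimes E[u_1,\dots,u_l],\quad \nu=\sum_{n_i=e}u_i,&\text{if }n_1\ge e,\\
S_\pi\otimes E[u_1,\dots,u_l]/(\bar u)\otimes\F\{1,\nu\}&\text{if }n_1<e.
\end{cases}
\]
Here $\nu^2=\sum_{n_i=1}c_i$ if $m=2e$, and $\nu^2=0$ otherwise. We grade these vector spaces by \emph{weight}, the number of factors $u_i$ or $\nu$. Let $d_\pi\in H^*(V_\pi)$ be the product of the top Dickson invariants.

\begin{proposition}\label{prop:restwo}
\begin{enumerate}
\item Let $\pi=\pi'\cup\pi''$ with $n_1'\le n_1''$. The product $\boxtimes$ multiplies the powers of $T$ and applies the transfer from $\widehat A_{\pi'}\times\widehat A_{\pi''}$ to $\widehat A_\pi$. This transfer is the identity if $n_1''\ge e$. Otherwise it is linear over $S_\pi$ and the $u_i$, and
\[
1\mapsto0,\qquad\nu'\mapsto\bar u'',\qquad\nu''\mapsto\bar u'',\qquad\nu'\nu''\mapsto\nu\bar u''.
\]
In particular, $\boxtimes$ adds weights.
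\item Put $\omega_\pi=u_1\cdots u_l$ if $n_1\ge e$, and $\omega_\pi=\nu u_2\cdots u_l$ otherwise. Then $\varepsilon_\ell|_\pi=T^0d_\pi\omega_\pi$. If $e\le2^\ell$, then $(\partial\varepsilon_\ell)|_\pi=T^0d_\pi\partial\omega_\pi$, where $\partial u_i=1$ and $\partial\nu=2^\ell/e$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. If $n_1''<e$, the index is $k=e/n_1''$, which is even. The transfer of the homomorphism $\nu''$ is $g\mapsto\nu''(g^k)$, which is $\bar u''$. The other formulas follow from $\nu'=\nu+\nu''$ and $(\nu'')^2\in S_\pi$.

2. The norm of $\nu$ restricts on $\prod W_{n_i}$ to the $\boxtimes$-product of the norms. By part 1, it suffices to treat partitions with one part. Let $\Lambda^{(k)}$ be $\Lambda_e$ with the generator of $\mu_m$ acting as $T^k$. Let $\upsilon_k\in H^1(\mu_m;\Lambda^{(k)})$ be the crossed homomorphism sending the generator to $1$, so that $\upsilon_1=\nu$.

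We claim that the norm of $\upsilon_k$ restricts to $\upsilon_{2k}\lambda$ on $\mu_m\times V_1$, where $\lambda$ generates $H^1(V_1)$. The coefficient of $\lambda^2$ is zero, by restriction to $V_1$. The coefficient of $\lambda$ can be computed after pulling back along $\Z\to\mu_m$, which is injective on $H^1$. There $\upsilon_k$ is the class of a point in the circle, and its norm is the class of a point in the torus. On the diagonal this is the point class times the Euler class $\lambda$ of the normal line. The constant coefficient is the square of $\upsilon_k$. By \cite[XII.7]{CE} it is represented by $\theta(T^k)$, where $\theta(T)=\sum_{0\le a<b<m}T^{a+b}$. In $\Lambda_m$ we have $t\theta=\sum_b(T^{2b}-T^b)=t^{m-1}$. So $t^{m-2}$ divides $\theta$, and the square vanishes because $e\le m-2$.

Iterating the claim and using the multiplicativity of the norm gives $\varepsilon_\ell|_{(2^\ell)}=\upsilon_{2^\ell}d_{(2^\ell)}$, which is the stated formula. Finally, $\partial$ is a natural derivation that kills $H^*(V_\pi)$.
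\end{proof}

\subsection{Charged classes for odd $p$}

Let $p$ be odd and $r=p$. For wide $\pi$ we have $H^*(A_\pi;\Lambda_p)=\Lambda_p\otimes H^*(A_\pi)$. Write $H^*(A_{(p)})=E[u,\lambda]\otimes\F[c,\eta]$, with $\eta=\beta\lambda$, and put $f=c^p-c\eta^{p-1}$. The normalizer of $A_{(p)}$ in $G_p$ contains permutations that scale $\lambda$ and $\eta$. It also contains a diagonal matrix acting by $c\mapsto c+\eta$, which sends $u$ to $u+\lambda$ if $m=p$ and fixes $u$ otherwise. The invariants of these operations that vanish on $\mu_m$ form the free $\F[f,\eta^{p-1}]$-module on
\begin{equation}\label{eq:Ip}
\lambda\eta^{p-2},\qquad\eta^{p-1},\qquad u\lambda\eta^{p-2},\qquad\beta(u\lambda\eta^{p-2}).
\end{equation}
The ideal $I_p$ embeds in this module and has the same Poincar\'e series by (W1). We identify the two.

\begin{proposition}\label{prop:charged}
For each primitive $\alpha\in H^*(W_w)$, with $w>1$, there is a unique $\alpha\ch0\in H^*(G_w)$ that restricts to $1\otimes\alpha|_{(w)}$ on $A_{(w)}$ and to zero on the other $A_\pi$, with one modification. If $m=w=3$ and $\alpha$ is the basis element $u\lambda\eta f^i$, then $\alpha\ch0$ restricts to $u_1u_2(c_1-c_2)(c_1c_2c_3)^i$ on $G_3\cap\mu_3^3$.
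\end{proposition}
\begin{proof}
Uniqueness follows from Theorem \ref{thm:detection}. By Theorem \ref{thm:series},
\begin{equation}\label{eq:count}
P(H^*(G_n))=P(\overline N_n)+p\,P(I_n).
\end{equation}

\emph{The case $w=p$, $m\ne3$.} Let $K=G_p\cap\mu_m^p$. By Theorem \ref{thm:detection}, the kernel of restriction to $K$ embeds in $\Lambda_p\otimes I_p$. We need this embedding to be onto. By \eqref{eq:count}, it suffices to show that $H^*(K)^{\Sigma_p}=\overline N_p$.

If $m>p$, then $H^*(K)=R^{\otimes p}/(U)\otimes E[\nu]$. Multiplication by $U$ identifies the invariants of $R^{\otimes p}/(U)$ with the kernel of $U$ on $\Gamma^p$, which is $U\Gamma^p\cong\Gamma^p/(U)$. If $m=p\ge5$, then $R^{\otimes p}$ is a sum of projective, trivial and sign modules, so $H^1(\Sigma_p;R^{\otimes p})=0$. Thus $(R^{\otimes p}/C)^{\Sigma_p}=\Gamma^p/C$, and the same argument applies to $H^*(K)=R^{\otimes p}/(U,C)$.

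\emph{The case $w=m=3$} (compare \cite{Leary}). The normal Sylow $3$-subgroup of $G_3$ is extraspecial of exponent $3$. Its four maximal subgroups are $K$ and the three conjugates of $A_{(3)}$. The quotient of order $2$ acts as the center of its outer automorphism group $GL_2(\F_3)$. Hence $SL_2(\F_3)$ acts on $H^*(G_3)$, permuting the four subgroups transitively and fixing the scalars.

In degrees $3,4,5$, restriction embeds $H^*(G_3)$ in four copies of $I_3$. The dimensions are $4,7,4$ by \eqref{eq:count}, against $4,8,4$. So restriction is onto in degrees $3$ and $5$. In degree $4$, the image is an invariant hyperplane containing the four Bocksteins $\eta^2$. The four classes $u\lambda\eta$ are permuted by $SL_2(\F_3)$, which has no character of order $2$. So the hyperplane consists of the elements in which their coefficients sum to zero. On $K$, the class $-u\lambda\eta$ is $u_1u_2(c_1-c_2)$. This gives the required lifts of \eqref{eq:Ip}. The other lifts are obtained by multiplying by $c^{[3]}$ and the generator of $H^4(\Sigma_3)$.

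\emph{The case $w=pj$, $j>1$.} The subgroup $W_p\wr\Sigma_j$ has index prime to $p$. So $\alpha=\tr\alpha'$, where $\alpha'\in H^*(\Sigma_j;H^*(W_p)^{\otimes j})$ is a multiple of the restriction of $\alpha$. Expand $H^*(W_p)=I_p\oplus N_p$. The component with $i>0$ factors $N_p$ is detected on $(\mu_m^p\wr\Sigma_i)\times(W_p\wr\Sigma_{j-i})$. This group is intransitive, so $\alpha$ vanishes on it. Thus $\alpha'\in H^*(\Sigma_j;I_p^{\otimes j})$.

Represent the lifts already constructed by a chain map $I_p\to C^*(W_p;\Lambda_p)$. Its $j$-th tensor power carries $\alpha'$ to $H^*(W_p\wr\Sigma_j;\Lambda_p)$. Let $\alpha\ch0$ be the transfer of the result. Before transferring, this class equals $1\otimes\alpha'$ on $A_{(p)}\wr\Sigma_j$, by naturality. It vanishes on $W_p\times(W_p\wr\Sigma_{j-1})$, since $\alpha'$ does. In Lemma \ref{lem:mackey}, each term factors through the first of these subgroups if $\pi$ is wide, and through the second if it is not. This gives the stated restrictions.
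\end{proof}

\section{Proof of the ring theorems}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Take primitive classes dual to the generators of $H'$, and form transfer products of their divided powers, with exponent at most $1$ in odd degree. These lie in $\bigoplus I_n$. By (W3), they pair triangularly with the monomials of $H'$, ordered by number of factors. So they are a basis. Define $\alpha\ch0$ on this basis by applying the same operations to the classes of Proposition \ref{prop:charged}.

By Lemma \ref{lem:mackey}, $\alpha\ch a|_\pi=T^a\otimes\alpha|_\pi$ for wide $\pi$. For the other $\pi$ this restriction is independent of $a$, and is zero if $m\ne3$. By Theorem \ref{thm:detection}, $\sum_a\alpha\ch a=\alpha$ for every $m$.

Suppose that $\phi+\sum_a\alpha_a\ch a=0$, with $\phi\in\overline N_n$. The class $\phi$ is $T$-invariant, so restriction to the wide $A_\pi$ shows that all $\alpha_a$ equal a single $\alpha$. Then $\phi+\alpha=0$. Restriction to $G_n'$ gives $\phi=0$ by Lemma \ref{lem:narrow}, and then $\alpha=0$. The direct sum decomposition now follows from \eqref{eq:count}.

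Let $m\ne3$. If $m>p$, put $\vartheta\alpha=\tr_{G_n}^{W_n}(\nu\alpha\ch0)$. It has the stated restrictions, since $\nu|_\pi=\sum_{n_i=p}u_i$ for wide $\pi$. All the stated identities hold on every $A_\pi$, hence in $H^*(G_n)$. Conversely, relations 1--4 show that the algebra they present is spanned by $\overline N_n$ and the $I_n\ch a$. So there are no further relations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
A diagram $X$ contributes $\min(e(X),r)z^{d(X)}(1+z)^{s(X)}$ to the series counting the listed classes. By Theorem \ref{thm:series}, it suffices to show that their restrictions are linearly independent.

By Proposition \ref{prop:restwo}, on a union of $k$ orbits the classes $g_v$ and $h_v$ have weights $k-1$ and $k$. On a single orbit they are $\bar b_v$ and $u\bar b_v$, where $\bar b_v$ is $b_v|_{(w(v))}$ times the top Dickson invariant. For a fixed width, the $\bar b_v$ are distinct monomials in algebraically independent classes. In Lemma \ref{lem:mackey}, an orbit divided into cosets contributes a norm of $\bar b_v$, which has weight $0$. Restriction to $G_n$ from $G(m,e,n)$, with $e<r$, kills the class $\nu$ of the larger group and preserves weight. Multiplying afterwards by $\nu$ raises weight by one.

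Let $q$ be $|S|$, or $|S|+1$ for a class with the factor $\nu$. Let $\pi_X$ have $a_v$ parts $w(v)$ for each label $v$. It follows that all restrictions of the class have weight at least $q$. The component of weight $q$ vanishes unless $\pi=\pi_X$ or $\pi$ has fewer parts than $\pi_X$. On $\pi_X$ it is
\begin{equation}\label{eq:lead}
T^a\,\nu^{q-|S|}\sum_{(v_i)}\ \bigotimes_i\bar b_{v_i}\cdot\prod_{v\in S}\Big(\sum_{i:\,v_i=v}u_i\Big),
\end{equation}
summed over the assignments of each label $v$ to $a_v$ parts of size $w(v)$.

In a linear relation, consider the terms with least $q$, and among them an $X$ for which $\pi_X$ has the most parts. We obtain a relation among elements \eqref{eq:lead} with this partition. The tensors $\bigotimes\bar b_{v_i}$ are independent and determine $X$. For a fixed assignment, the sums $\sum_{v_i=v}u_i$ are independent. They remain so modulo $\bar u$ once $v_X$ is omitted, which is what is needed when $e(X)<r$. Hence the relation is trivial.
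\end{proof}

\section{Steenrod algebra action}

Steenrod operations act on each factor of $\prod_\pi H^*(A_\pi;\Lambda_r)$ by the usual formulas for abelian groups. So the restrictions computed above determine the action on the rings of Theorems \ref{thm:odd} and \ref{thm:two}. Apart from the smallest values of $m$, the formulas for the generators are short.

\begin{proposition}
\begin{enumerate}
\item Let $p$ be odd, $r=p$ and $m\ne3$. Then $\Theta(\alpha\ch a)=(\Theta\alpha)\ch a$ for every Steenrod operation $\Theta$. Moreover, $\beta\nu=C$ if $m=p^2$, and $\beta\nu=0$ if $m>p^2$.
\item Let $p=2$, $e\le2^\ell$ and $m\ge4e$. Let $\mathbf w$ be the total Stiefel--Whitney class of the permutation representation of $\Sigma_{2^\ell}$. Then $\Sq\varepsilon_\ell=\mathbf w\,\varepsilon_\ell$ and $\Sq\partial\varepsilon_\ell=\mathbf w\,\partial\varepsilon_\ell$.
\end{enumerate}
\end{proposition}
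\begin{proof}
The class $\nu$ is pulled back from $\mu_{m/r}$, which gives $\beta\nu$. By Theorem \ref{thm:detection}, the other identities can be checked on the $A_\pi$. In part 1, both sides restrict to $T^a\otimes(\Theta\alpha)|_\pi$ if $\pi$ is wide, and to zero otherwise. Part 2 follows from Proposition \ref{prop:restwo}, because $\Sq d_\pi=\mathbf w\,d_\pi$ and $u_i^2=\nu^2=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} V.~Angeltveit and J.~Rognes. Hopf algebra structure on topological Hochschild homology. \emph{Algebr. Geom. Topol.} 5:1223--1290, 2005.

\bibitem{CE} H.~Cartan and S.~Eilenberg. \emph{Homological algebra}. Princeton University Press, 1956.

\bibitem{CLM} F.~R. Cohen, T.~J. Lada and J.~P. May. \emph{The homology of iterated loop spaces}. Lecture Notes in Math. 533. Springer, 1976.

\bibitem{GSS} C.~Giusti, P.~Salvatore and D.~Sinha. The mod-2 cohomology rings of symmetric groups. \emph{J. Topol.} 5:169--198, 2012.

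\bibitem{GS} C.~Giusti and D.~Sinha. Mod-two cohomology rings of alternating groups. \emph{J. Reine Angew. Math.} 772:1--51, 2021.

\bibitem{Gp} L.~Guerra. Hopf ring structure on the mod $p$ cohomology of symmetric groups. \emph{Algebr. Geom. Topol.} 17:957--982, 2017.

\bibitem{G} L.~Guerra. The mod 2 cohomology of the infinite families of Coxeter groups of type B and D as almost Hopf rings. arXiv:1711.04639.

\bibitem{GJ} L.~Guerra and S.~Jana. The mod 2 cohomology rings of the alternating subgroups of the Coxeter groups of Type B. arXiv:2312.12346.

\bibitem{GuSS} L.~Guerra, P.~Salvatore and D.~Sinha. Cohomology rings of extended powers and of free infinite loop spaces. arXiv:2304.06435.

\bibitem{Leary} I.~J. Leary. The mod-$p$ cohomology rings of some $p$-groups. \emph{Math. Proc. Cambridge Philos. Soc.} 112:63--75, 1992.

\bibitem{May} J.~P. May. A general algebraic approach to Steenrod operations. In \emph{The Steenrod algebra and its applications}, Lecture Notes in Math. 168, pages 153--231. Springer, 1970.

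\bibitem{Mui} H.~M\`ui. Modular invariant theory and cohomology algebras of symmetric groups. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 22:319--369, 1975.

\bibitem{Q} D.~Quillen. The Adams conjecture. \emph{Topology} 10:67--80, 1971.

\bibitem{SE} N.~E. Steenrod and D.~B.~A. Epstein. \emph{Cohomology operations}. Annals of Math. Studies 50. Princeton University Press, 1962.

\bibitem{Sw} J.~A. Swenson. \emph{The mod-2 cohomology of finite Coxeter groups}. Ph.D. thesis, University of Minnesota, 2006.

\end{thebibliography}

\end{document}
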